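\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\e}{\mathfrak{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[Positive energy in Einstein-aether theory]{Positive energy in Einstein-aether theory on arbitrary acausal slices}
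\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein-aether theory couples a Lorentzian metric to a unit timelike vector field. Garfinkle and Jacobson proved that its total energy is non-negative when this field is orthogonal to a maximal slice, and raised the problem of removing both restrictions. We prove an energy--momentum inequality, with rigidity, on every asymptotically flat slice that is spacelike for the three wave cones of the theory. The couplings may be any with $0<c_a<2$ for which the spin-$0$ and spin-$1$ waves are at least as fast as the spin-$2$ waves. No smallness is required of the couplings or of the twist or tilt of the aether.

The energy is an X-ADM mass, and we adapt McCormick's conformal reduction for that mass, with a spinor in the role of the conformal factor. This expresses the energy as an integral of squares. We also treat black hole boundaries. Finally, we construct vacuum data of negative energy, which show that the conditions on the speeds and on the slice are both sharp in the limit of weak coupling.
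\end{abstract}

\maketitle

\section{Introduction}

The positive energy theorem of Schoen and Yau \cite{SY79,SY81} and Witten \cite{Witten} is one of the basic nonlinear stability properties of general relativity, and it is natural to ask the same of any modification of that theory. Einstein-aether theory \cite{JM01} is the general covariant two-derivative theory of a metric and a unit timelike vector field $u$, the aether. It has four coupling constants $c_a,c_\theta,c_\sigma,c_\omega$, and its linearisation carries waves of spin $0$, $1$ and $2$, whose speeds relative to $u$ we denote by $c_S$, $c_V$ and $c_T$ \cite{JM04}. The total energy was found by Eling \cite{Eling} and Foster \cite{Foster06}. Up to a positive constant it is
\begin{equation}\label{eq-energy}
\E=\lim_{r\to\infty}\int_{S_r}\left(\partial_jg_{ij}-\partial_ig_{jj}-2c_aa_i\right)\nu^i\,dS,
\end{equation}
where $g$ is the metric of an asymptotically flat slice and $a$ is the acceleration of $u$.

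The linearised energy is positive for an open set of couplings \cite{Eling}. However, the stress tensor of the aether contains second derivatives and violates the dominant energy condition, and the sign of $\E$ was left open in \cite{EJM,Eling}. Garfinkle and Jacobson \cite{GJ} proved $\E\geq0$, for $0\leq c_a\leq2$ and $c_\sigma\leq1$, when $u$ is hypersurface orthogonal and one of the orthogonal slices is maximal. They used a power of the lapse as a conformal factor, and asked for a theorem for general solutions of the constraints. A general aether twists, so it has no orthogonal slices and no lapse.

In this article we give such a theorem. We call a slice \emph{acausal} if the speed $v$ of its normal relative to $u$, its \emph{tilt}, satisfies
\begin{equation}\label{eq-acausal}
v\,\max(c_S,c_V,c_T)<1
\end{equation}
at every point. This says that the slice is spacelike for each wave cone, as is needed for it to carry Cauchy data (cf.\ \cite{DJ}). The following is a special case of Theorem \ref{thm-main}, which allows matter and a larger set of couplings. The total momentum $\Pm$ is defined in \eqref{eq-momentum}.

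\begin{introthm}[Theorem \ref{thm-main}]\label{thm-A}
Suppose $0<c_a<2$ and $\min(c_S,c_V)\geq c_T>0$. Then every acausal, asymptotically flat vacuum initial data set of Einstein-aether theory satisfies
\[
\E\geq c_T\sqrt{\frac{2-c_a}{2+c_a}}\;|\Pm|.
\]
Moreover, $\E=0$ if and only if the data come from a slice of Minkowski space with constant aether.
\end{introthm}

The condition on the speeds is the one favoured by observation: up to very small errors, $c_T$ equals the speed of light, while the absence of \v{C}erenkov radiation requires $c_S$ and $c_V$ to be at least this large \cite{EMS,OMW}.

Our starting point is that \eqref{eq-energy} is the X-ADM mass of Mantegazza and Oronzio \cite{MO}, with $X=-c_aa$. For time-symmetric vacuum data with $u$ normal to the slice, the constraints reduce to
\[
R(g)+2\dv X=c_a^{-1}|X|^2,
\]
where $X$ need not be a gradient. McCormick \cite{McC} proved that the X-ADM mass of a $3$-manifold is non-negative if $R(g)+2\dv X\geq\frac12|X|^2$, which here is exactly the condition $c_a\leq 2$. He integrates $\dv X$ by parts against the square of an unknown conformal factor and completes the square. The resulting square both ensures that the conformal factor exists and appears as the defect in a formula for the mass.

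We follow this scheme. For a tilted aether the momentum constraint also contains divergences, so we take the unknown to be a spinor and rely on Witten's identity in place of the Riemannian positive mass theorem. Modified Witten connections go back to Gibbons and Hull \cite{GH}, and the connection associated with $X$ alone is the Weyl connection used by Vassal \cite{Vassal}.

\begin{rem}
After a redefinition of the fields, the proof gives
\[
\E\,|\psi_\infty|^2+\Pm\cdot Y_\infty=\int_M4|\hD\psi|^2+\e(K_\psi)\,dV
\]
in vacuum, where $\psi$ solves a modified Dirac equation, $K_\psi$ is its null current, and $\e$ is quadratic in the first derivatives of $u$. The main new step is an exact decomposition of $\e$ into two quadratic forms (Proposition \ref{prop-density}). The first is positive definite precisely when \eqref{eq-acausal} holds. The second is non-negative by a condition on the couplings in which the tilt does not appear.
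\end{rem}

The argument also applies outside black holes.

\begin{introthm}[Theorem \ref{thm-boundary}]
The inequality of Theorem \ref{thm-A} remains true, and $\E>0$, if the slice has a non-empty compact boundary satisfying the trapping condition \eqref{eq-trapped}.
\end{introthm}

Our last result shows that positivity of the linearised energy does not suffice for positivity of $\E$, and that the bound \eqref{eq-acausal} is not an artefact of the proof.

\begin{introthm}[Theorem \ref{thm-negative}]\label{thm-C}
Fix $c_T=1$ and $c_S,c_V>0$. If $\min(c_S,c_V)<1$, then for all sufficiently small $c_a>0$ there are acausal vacuum data on $\R^3$ with $\E<0$. If $1/\max(c_S,c_V)<v_0<1$, then for all sufficiently small $c_a>0$ there are vacuum data on $\R^3$ with tilt less than $v_0$ and $\E<0$.
\end{introthm}

\begin{rem}
Theorems \ref{thm-A} and \ref{thm-C} locate both thresholds exactly in the limit $c_a\to0$. For a fixed $c_a$, Theorem \ref{thm-main} also covers speeds somewhat below $c_T$, and we do not claim that its range of couplings is optimal.
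\end{rem}

\section{Setup and definitions}

All manifolds and fields are smooth. Let $\g$ be a Lorentzian metric of signature $(-,+,+,+)$ with connection $D$ and Einstein tensor $G$, and let $u$ be a future-pointing unit vector field. Superscripts $s$ and $a$ on a two-tensor denote its symmetric and antisymmetric parts. Write
\[
D_\alpha u_\beta=h_{\alpha\beta}-u_\alpha a_\beta,\qquad h=\tfrac13\theta\,(\g+u\otimes u)+\sigma+\omega,
\]
where $\theta$, $\sigma$ and $\omega$ are the expansion, shear and twist. The action is $\int(R(\g)-\Lag)\,dV_\g$, with
\[
\Lag=\tfrac13c_\theta\theta^2+c_\sigma|\sigma|^2+c_\omega|\omega|^2-c_a|a|^2.
\]
In the older notation, $c_a=c_1+c_4$, $c_\theta=c_1+c_3+3c_2$, $c_\sigma=c_1+c_3$ and $c_\omega=c_1-c_3$ \cite{Jac14}. We always assume $0<c_a<2$, $c_\sigma<1$ and $c_\theta\neq-2$, and we set
\[
A=\frac1{c_a}-\frac12,\qquad \frac1{\rho_\theta}=\frac{2c_\theta}{2+c_\theta},\qquad\frac1{\rho_\sigma}=\frac{c_\sigma}{1-c_\sigma},\qquad\frac1{\rho_\omega}=c_\omega .
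\]
The wave speeds \cite{JM04,Jac14} can then be written as
\begin{equation}\label{eq-speeds}
c_S^2=\frac A3\left(\frac2{\rho_\sigma}+\frac1{\rho_\theta}\right),\qquad
c_V^2=\frac1{2c_a}\left(\frac1{\rho_\sigma}+\frac1{\rho_\omega}\right),\qquad
c_T^2=1+\frac1{\rho_\sigma}.
\end{equation}

We need the field equations in the form given by Belinfante's procedure \cite{Bel}. Define
\begin{align*}
P&=\tfrac13c_\theta\theta\,(\g+u\otimes u)+c_\sigma\sigma+c_\omega\omega,\qquad J^{\alpha\beta}=P^{\alpha\beta}-c_au^\alpha a^\beta,\\
t^{\alpha\beta}&=J^{\alpha\mu}D^\beta u_\mu-\tfrac12\Lag\,\g^{\alpha\beta},\\
S^{\mu\alpha\beta}&=J^{[\mu\alpha]}u^\beta+u^\mu J^{(\alpha\beta)}-u^\alpha J^{(\mu\beta)},\\
\Con^{\alpha\beta}&=G^{\alpha\beta}-t^{\alpha\beta}-D_\mu S^{\mu\alpha\beta}.
\end{align*}
Note that $\Lag=J^{\alpha\beta}D_\alpha u_\beta$ and that $S$ is antisymmetric in its first two indices.

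\begin{lem}\label{lem-variation}
Let $\Lambda$ be a compactly supported two-tensor, and vary the fields by $\delta\g=2\Lambda^s$ and $\delta u^\alpha=-\Lambda^\alpha{}_\beta u^\beta$. Then the variation of the action is $-2\int\Con^{\alpha\beta}\Lambda_{\beta\alpha}\,dV_\g$.
\end{lem}

\begin{proof}
Vary an orthonormal frame with $e_0=u$ by $\delta e=-\Lambda e$, so that it remains orthonormal. By the formula for the variation of the Christoffel symbols, the frame components of $Du$ vary by
\[
-\Lambda^\mu{}_\alpha D_\mu u_\beta+u^\mu\left(D_\mu\Lambda^s_{\alpha\beta}-D_\beta\Lambda^s_{\alpha\mu}-D_\alpha\Lambda^a_{\beta\mu}\right).
\]
Since $\Lag$ is a fixed quadratic form in these components, $\frac12\delta\Lag$ is the contraction of this with $J^{\alpha\beta}$, namely $-J^{\alpha\mu}(D^\beta u_\mu)\Lambda_{\beta\alpha}+S^{\mu\alpha\beta}D_\mu\Lambda_{\beta\alpha}$. Also, $\delta\,dV_\g=\tr\Lambda\,dV_\g$, and the Hilbert action varies by $-2\int G^{\alpha\beta}\Lambda_{\beta\alpha}\,dV_\g$. An integration by parts finishes the proof.
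\end{proof}

Every variation that preserves $\g(u,u)=-1$ is of this form. The field equations are therefore $\Con=T$, where $T$ is a positive constant times the stress tensor of the matter.

Let $M$ be a spacelike hypersurface with future unit normal $n$, induced metric $g$, connection $\nabla$, and second fundamental form $k_{ij}=\g(D_in,e_j)$. Along $M$ write $u=\gamma n+U$ with $U$ tangent, so that $\gamma=(1-v^2)^{-1/2}$ and $|U|=\gamma v$. Then
\begin{equation}\label{eq-kh}
\gamma k_{ij}=h_{ij}-U_ia_j-\nabla_iU_j .
\end{equation}
For any two-form $F$ we have $n_\alpha D_\mu F^{\mu\alpha}=\nabla_i(F^{i\alpha}n_\alpha)$. Hence, for every vector field $K$ along $M$,
\begin{equation}\label{eq-constraint}
\Con(n,K)=G(n,K)-t(n,K)-\dv V+S^{i\alpha\beta}n_\alpha D_iK_\beta,\qquad V^i=S^{i\alpha\beta}n_\alpha K_\beta .
\end{equation}
This depends only on $g$, $k$, $U$ and the pull-back of $a$ to $M$, and any such fields are induced by some $(\g,u)$ defined near $M$. We call $(M,g,k,U,a)$ an \emph{initial data set}. The equations $\Con(n,\cdot)=T(n,\cdot)$ are the constraints (cf.\ \cite{Jac11}), and we use them to define $T(n,\cdot)$. The data are \emph{vacuum} if $T(n,\cdot)=0$.

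\begin{defn}\label{def-AF}
An initial data set is \emph{asymptotically flat} if $M$ is connected and orientable, the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, the components of $T(n,\cdot)$ are integrable, and for some $q\in(\frac12,1)$
\[
g_{ij}-\delta_{ij},\ U_i=O_2(r^{-q}),\qquad h_{ij},\ a_i=O_1(r^{-q-1}).
\]
Except in Section \ref{sec-boundary}, $M$ has no boundary.
\end{defn}

It follows that $k=O_1(r^{-q-1})$ and $T(n,\cdot)=O(r^{-q-2})$. The energy is given by \eqref{eq-energy} and the momentum by
\begin{equation}\label{eq-momentum}
\Pm_j=2\lim_{r\to\infty}\int_{S_r}\left(k_{ij}-(\tr k)g_{ij}-P^s_{ij}\right)\nu^i\,dS .
\end{equation}
Existence of these limits will come out of the proof of Theorem \ref{thm-main}.

\begin{defn}\label{def-admissible}
The couplings are \emph{admissible} if, for some $\kappa\in(0,\frac32A)$,
\begin{equation}\label{eq-admissible}
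\frac{c_S^2}{c_T^2}\geq\frac{A(2A-\kappa)}{(3A-2\kappa)(1+\kappa)},\qquad
\frac{c_V^2}{c_T^2}\geq\frac{A}{c_a(2A-\kappa)(1+\kappa)} .
\end{equation}
We then put $c_*=c_T\sqrt{\kappa/(1+\kappa)}$. The couplings are \emph{normalised} if $\rho_\theta,\rho_\sigma,\rho_\omega\in(0,\infty)$ and
\begin{equation}\label{eq-normalised}
2\rho_\sigma+\rho_\theta\leq3A,\qquad\rho_\sigma+\rho_\omega\leq2A .
\end{equation}
\end{defn}

For $\kappa=A$, the right-hand sides of \eqref{eq-admissible} are $\frac{2-c_a}{2+c_a}$ and $\frac2{2+c_a}$, and $c_*$ is the constant in Theorem \ref{thm-A}. So the couplings in that theorem are admissible.

We reduce to normalised couplings by a redefinition due to Foster \cite{Foster05}. For a constant $\zeta>0$, let
\begin{equation}\label{eq-redef}
\g'=\g+(1-\zeta)\,u^\flat\otimes u^\flat,\qquad u'=\zeta^{-1/2}u,
\end{equation}
\[
c_a'=c_a,\quad 1-c_\sigma'=\zeta(1-c_\sigma),\quad 2+c_\theta'=\zeta(2+c_\theta),\quad 1-c_\omega'=\zeta^{-1}(1-c_\omega).
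\]
Foster's result is that $R(\g')-\Lag'$ and $R(\g)-\Lag$ differ by a divergence.

\begin{lem}\label{lem-redef}
Suppose the couplings are admissible and take $\zeta=c_*^2$. Then the primed couplings are normalised, and \eqref{eq-redef} takes acausal asymptotically flat data to data of the same kind. We have $\E'=\E$ and $\Pm'=c_*\Pm$. Furthermore, the future null vectors of $\g'$ are the positive multiples of $u+c_*w$ with $w\perp u$ and $|w|=1$, and $T'(n',\cdot)$ is a positive multiple of $T(n,\cdot)$.
\end{lem}

\begin{proof}
By \eqref{eq-speeds}, all three speeds are divided by $c_*$. In particular $\rho_\sigma'=\kappa$, and \eqref{eq-admissible} becomes $1/\rho'_\theta\geq1/(3A-2\kappa)$ and $1/\rho'_\omega\geq1/(2A-\kappa)$. This gives \eqref{eq-normalised}.

The tilt becomes $v'=c_*v<c_Tv<1$, so $M$ is spacelike for $\g'$ and still acausal. The description of the null vectors is immediate. As covariant tensors on $M$,
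\[
g'=g+(1-\zeta)U\otimes U,\quad U'=c_*U,\quad a'=a,\quad (h')^s=c_*^{-1}h^s,\quad\omega'=c_*\omega .
\]
So the decay conditions are preserved, and the integrand in \eqref{eq-energy} changes by $O(r^{-2q-1})=o(r^{-2})$. Up to an error of the same order, \eqref{eq-kh} shows that the tensor in \eqref{eq-momentum} is
\[
(1-c_\sigma)\sigma_{ij}-\tfrac13(2+c_\theta)\theta\delta_{ij}-\partial_{(i}U_{j)}+(\partial_lU_l)\delta_{ij},
\]
and each of these terms is multiplied by $c_*$.

Finally, \eqref{eq-redef} commutes with the action of linear automorphisms of the tangent spaces, and hence with the variations in Lemma \ref{lem-variation}. Since $dV_{\g'}=c_*dV_\g$, that lemma and Foster's result give $\Con'^{\,\alpha}{}_\beta=\Con^\alpha{}_\beta$. The conormal $n'_\alpha$ is a bounded positive multiple of $n_\alpha$, so the claims about $T'$, including its integrability, follow.
\end{proof}

\section{Positivity of the energy density}

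An orientable $3$-manifold is spin. We use a rank two Hermitian spinor bundle on which an orthonormal frame acts by Hermitian endomorphisms $\tau_i$ satisfying $\tau_i\tau_j=\delta_{ij}+\mathrm i\,\epsilon_{ijl}\tau_l$. A spinor $\psi$ defines
\[
N=|\psi|^2,\qquad Y_j=\langle\psi,\tau_j\psi\rangle,\qquad K_\psi=Nn+Y .
\]
If $\psi\neq0$ then $K_\psi$ is future null, and every future null vector arises in this way. The connection $\D_i=\nabla_i+\frac12k_{ij}\tau_j$ is the spin lift of $D$, and
\begin{equation}\label{eq-DK}
D_iK_\psi=2\re\langle\psi,\D_i\psi\rangle\,n+2\re\langle\tau_j\psi,\D_i\psi\rangle\,e_j .
\end{equation}
For a spinor-valued one-form $\xi$, put $\Q(\xi)=\sum_i|\xi_i|^2-|\tau_i\xi_i|^2$. Witten's identity \cite{Witten,PT} reads
\begin{equation}\label{eq-Witten}
\dv W=\Q(\D\psi)+\tfrac12G(n,K_\psi),\qquad W_i=\re\langle\psi,(\delta_{ij}-\tau_i\tau_j)\D_j\psi\rangle .
\end{equation}

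We now absorb the divergence in \eqref{eq-constraint} into the square. Define
\[
b_i=S(e_i,n,n),\qquad\Pi_{ij}=S(e_i,n,e_j),\qquad B_i=b_i+\Pi_{ij}\tau_j,
\]
and
\[
\hD_i=\D_i+\Phi_i,\qquad\Phi_i=-\tfrac12B_i+\tfrac14\tau_i\tau_jB_j .
\]
For $K=Nn+Y$, let $\e(K)=2t(n,K)-C(K)$, where
\begin{equation}\label{eq-C}
C(K)=N\left(\tfrac12|b|^2+|\Pi^s|^2-\tfrac12(\tr\Pi)^2\right)+2\Pi^s(b,Y)-(\tr\Pi)\,b\cdot Y .
\end{equation}

\begin{prop}\label{prop-identity}
For every spinor field $\psi$, with $V$ formed from $K=K_\psi$,
\begin{equation}\label{eq-identity}
\dv(4W-2V)=4\Q(\hD\psi)+\e(K_\psi)+2T(n,K_\psi).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq-DK}, the last term of \eqref{eq-constraint} is $2\re\langle B_i\psi,\D_i\psi\rangle$. Together with \eqref{eq-Witten}, this gives
\[
\dv(4W-2V)=4\Q(\D\psi)-4\re\langle B_i\psi,\D_i\psi\rangle+2t(n,K_\psi)+2T(n,K_\psi).
\]
Since $(\delta_{ij}-\tau_i\tau_j)\Phi_j=-\frac12B_i$, the first two terms on the right equal $4\Q(\hD\psi)-4\Q(\Phi\psi)$, and
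\[
4\Q(\Phi\psi)=\sum_i|B_i\psi|^2-\tfrac12|\tau_iB_i\psi|^2 .
\]
Put $z_l=\epsilon_{ijl}\Pi_{ij}$, so that $\tau_iB_i=\tr\Pi+(b_l+\mathrm iz_l)\tau_l$. Then
\begin{align*}
\sum_i|B_i\psi|^2&=N\left(|b|^2+|\Pi^s|^2+\tfrac12|z|^2\right)+2\Pi^s(b,Y)-(b\times z)\cdot Y,\\
|\tau_iB_i\psi|^2&=N\left((\tr\Pi)^2+|b|^2+|z|^2\right)+2(\tr\Pi)\,b\cdot Y-2(b\times z)\cdot Y .
\end{align*}
The terms containing $z$ cancel, leaving $4\Q(\Phi\psi)=C(K_\psi)$.
\end{proof}

\begin{rem}
If $u=n$ and $k=0$, then $b=-X$, $\Pi=0$ and $\e(K)=AN|X|^2$. In vacuum this is $N(R(g)+2\dv X-\frac12|X|^2)$, the density in the mass formula of \cite{McC}. If moreover $b=df$, then $\hD$ is conjugate, by a scalar factor, to the spin connection of the conformal metric $e^fg$.
\end{rem}

The rest of this section is pointwise algebra.

\begin{prop}\label{prop-density}
Suppose the couplings are normalised and \eqref{eq-acausal} holds at a point. Then $\e(K)\geq0$ there for every future null vector $K$. If $\e(K)=0$ for all such $K$, then $Du=0$ at that point.
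\end{prop}

Choose an orthonormal frame $u,e_1,e_2,e_3$ with $n=\gamma(u+ve_1)$. Then $f=\gamma(vu+e_1)$, $e_2$, $e_3$ is an orthonormal frame of $TM$. For the remainder of the section, numerical indices refer to $e_1,e_2,e_3$, and $l,m\in\{2,3\}$. The symbol $\perp$ denotes the components along $e_2,e_3$. In place of $h$ and $a$, we use as variables the matrix $P$ and the vector
\[
p_j=c_aa_j+vP_{1j}.
\]
Let $P^\circ$ be the trace-free symmetric part of the block $(P_{lm})$. We define two quadratic forms on $3\times3$ matrices by
\begin{align*}
\Gamma_0(P)&=\tfrac13\rho_\theta(\tr P)^2+\rho_\sigma\left|P^s-\tfrac13(\tr P)I\right|^2+\rho_\omega|P^a|^2,\\
\Gamma(P)&=\Gamma_0(P)-v^2\left(AP_{11}^2+c_a^{-1}(P_{12}^2+P_{13}^2)+\gamma^2|P^\circ|^2\right).
\end{align*}
A quadratic form written with two arguments means its polarisation.

\begin{lem}\label{lem-squares}
Let $K=u+w$ with $w\perp u$ and $|w|=1$. Put $s=vw_1$ and $Z_{ij}=w_ip_j$. Then
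\begin{equation}\label{eq-squares}
\frac{\e(K)}\gamma=(1-s)\,\Gamma\!\left(P+\frac Z{1-s}\right)+\frac{A|p|^2-\Gamma_0(Z)}{1-s}.
\end{equation}
\end{lem}

\begin{proof}
We compute $t(n,K)$ first. We have $n_\alpha J^{\alpha j}=\gamma p_j$, $(D_Ku)_j=a_j+w_ih_{ij}$ and $\g(n,K)=-\gamma(1-s)$. Thus
\[
\frac2\gamma\,t(n,K)=2p\cdot a+2Z\cdot h+(1-s)\left(P\cdot h-c_a|a|^2\right).
\]
Substituting $c_aa_j=p_j-vP_{1j}$ gives
\begin{equation}\label{eq-t}
\frac2\gamma\,t(n,K)=(1+s)\frac{|p|^2}{c_a}+2\Omega(P,Z)+(1-s)\Omega(P),
\end{equation}
where
\[
\Omega(P)=\frac{(\tr P)^2}{3c_\theta}+\frac{|P^s-\frac13(\tr P)I|^2}{c_\sigma}+\frac{|P^a|^2}{c_\omega}-\frac{v^2}{c_a}\sum_jP_{1j}^2 .
\]

Next we compute $C(K)$. From the definition of $J$,
\[
S^{\mu\alpha\beta}=\left((P^a)^{\mu\alpha}-c_a(u^\mu a^\alpha-u^\alpha a^\mu)\right)u^\beta+u^\mu(P^s)^{\alpha\beta}-u^\alpha(P^s)^{\mu\beta}.
\]
Writing $y_l=P^s_{1l}$, we obtain
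\begin{align*}
S(f,n,\cdot)&=-(p_1-vP_{11})\,u^\flat+P^s(e_1,\cdot),\\
S(e_l,n,\cdot)&=-\gamma(p_l-vy_l)\,u^\flat+\gamma P^s(e_l,\cdot).
\end{align*}
Therefore $b(f)=\gamma p_1$, $b(e_l)=\gamma^2p_l$, and
\[
\Pi^s(f,f)=\gamma vp_1+\frac{P_{11}}\gamma,\qquad\Pi^s(f,e_l)=y_l+\tfrac12\gamma^2vp_l,\qquad\Pi^s(e_l,e_m)=\gamma P^s_{lm}.
\]
Put $\eta=P_{22}+P_{33}$ and
\begin{align*}
\Xi&=\tfrac12\left(p_1^2+\gamma^2|p_\perp|^2\right),\qquad\Upsilon=(\gamma^{-2}P_{11}-\eta)p_1+2y\cdot p_\perp,\\
\Theta(P)&=\tfrac12\gamma^{-2}P_{11}^2-\eta P_{11}+2|y|^2+\gamma^2|P^\circ|^2 .
\end{align*}
Then \eqref{eq-C} becomes
\begin{align*}
C(K)={}&N\left(\gamma^2(1+v^2)\Xi+\gamma^2v\Upsilon+\Theta(P)\right)+(Y\cdot f)\,\gamma^2(2v\Xi+\Upsilon)\\
&+\gamma\,Y_\perp\cdot\left(2p_1y+2\gamma^2P^\circ p_\perp-P_{11}p_\perp\right).
\end{align*}
For our $K$ we have $N=\gamma(1-s)$, $Y\cdot f=\gamma(w_1-v)$ and $Y_\perp=w_\perp$. Since
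\[
2\Theta(P,Z)=w_1\Upsilon+w_\perp\cdot\left(2p_1y+2\gamma^2P^\circ p_\perp-P_{11}p_\perp\right),
\]
it follows that
\begin{equation}\label{eq-C2}
\frac{C(K)}\gamma=(1+s)\Xi+2\Theta(P,Z)+(1-s)\Theta(P).
\end{equation}

We may also write $\Theta(P)=|P^s|^2-\frac12(\tr P)^2-\frac12v^2P_{11}^2+\gamma^2v^2|P^\circ|^2$, which shows that $\Omega-\Theta=\Gamma$. Subtracting \eqref{eq-C2} from \eqref{eq-t}, we find
\[
\frac{\e(K)}\gamma=(1+s)\left(A|p|^2-\tfrac12\gamma^2v^2|p_\perp|^2\right)+2\Gamma(P,Z)+(1-s)\Gamma(P).
\]
Completing the square in $P$ yields \eqref{eq-squares}, provided that
\begin{equation}\label{eq-cancel}
(1-s^2)\left(A|p|^2-\tfrac12\gamma^2v^2|p_\perp|^2\right)-\Gamma(Z)=A|p|^2-\Gamma_0(Z).
\end{equation}
Now $|Z^\circ|^2=\frac12|w_\perp|^2|p_\perp|^2$ and $c_a^{-1}=A+\frac12$, so
\[
\Gamma(Z)=\Gamma_0(Z)-s^2A|p|^2-\tfrac12\left(s^2+\gamma^2v^2(1-w_1^2)\right)|p_\perp|^2 .
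\]
The two sides of \eqref{eq-cancel} thus differ by $\frac12|p_\perp|^2s^2(1+\gamma^2v^2-\gamma^2)$, which vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-density}]
Both $\Gamma_0$ and $\Gamma$ split as sums over the blocks
\[
(P_{11},\eta),\qquad(P_{12},P_{21}),\qquad(P_{13},P_{31}),\qquad P^\circ,\qquad P^a_{23}.
\]
On the relevant blocks, the Cauchy--Schwarz inequality and \eqref{eq-speeds} give the sharp bounds
\[
P_{11}^2\leq\left(\frac1{3\rho_\theta}+\frac2{3\rho_\sigma}\right)\Gamma_0=\frac{c_S^2}A\,\Gamma_0,\qquad
P_{1l}^2\leq\left(\frac1{2\rho_\sigma}+\frac1{2\rho_\omega}\right)\Gamma_0=c_ac_V^2\,\Gamma_0,
\]
and $|P^\circ|^2=(c_T^2-1)\Gamma_0$. Hence the minimum of $\Gamma/\Gamma_0$ on the five blocks is, respectively,
\[
1-v^2c_S^2,\qquad1-v^2c_V^2,\qquad1-v^2c_V^2,\qquad\gamma^2(1-v^2c_T^2),\qquad1 .
\]
So $\Gamma$ is positive definite if and only if \eqref{eq-acausal} holds. For the second term in \eqref{eq-squares}, condition \eqref{eq-normalised} gives
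\[
\Gamma_0(Z)=\tfrac13(2\rho_\sigma+\rho_\theta)(w\cdot p)^2+\tfrac12(\rho_\sigma+\rho_\omega)|w\times p|^2\leq A|p|^2 .
\]
As $|s|<1$, we conclude that $\e(K)\geq0$.

If equality holds for all $K$, then taking $w=\pm e_2$ gives $P=\mp e_2\otimes p$. Thus $p=0$ and $P=0$, and so $h=0$ and $a=0$.
\end{proof}

\section{Existence of the modified harmonic spinor}

In this section the couplings are normalised, the data are acausal and asymptotically flat, and $T(n,K)\geq0$ for all future null $K$. Let $\Hs=W^{1,2}_{-1/2}$ be the completion of the compactly supported spinors in the norm given by $\int_M|\nabla\chi|^2+(1+r^2)^{-1}|\chi|^2\,dV$. Observe that $\hD-\nabla=O(r^{-q-1})$.

\begin{prop}\label{prop-iso}
The operator $L=\tau_i\hD_i:\Hs\to L^2$ is an isomorphism.
\end{prop}

As in \cite[Section 3]{McC}, the point is that the expression inside the completed square has no decaying kernel.

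\begin{lem}\label{lem-kernel}
A spinor with $\hD\chi=0$ vanishes identically if it vanishes at one point, or if it belongs to $\Hs$.
\end{lem}

\begin{proof}
Such a spinor is smooth, and it solves a linear ordinary differential equation along each curve. This proves the first claim. If $\chi$ is nowhere zero, then $|\nabla\log|\chi||=O(r^{-q-1})$, which is integrable along radial rays. So $|\chi|$ is bounded away from zero, and $\chi\notin\Hs$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-iso}]
Integrating \eqref{eq-identity} for compactly supported $\chi$ and applying Proposition \ref{prop-density} gives $\|\hD\chi\|_{L^2}\leq\|L\chi\|_{L^2}$. This extends to $\Hs$ by density, so $L$ is injective by Lemma \ref{lem-kernel}.

The Dirac operator $\tau_i\nabla_i:W^{1,2}_\delta\to L^2_{\delta-1}$ is Fredholm for $\delta\in(-2,0)$, with kernel independent of $\delta$ in this interval \cite{LM,Bartnik}. It is formally skew-adjoint, so for $\delta=-\frac12$ its cokernel is its kernel in $L^2=L^2_{-3/2}$. The index is therefore zero. Multiplication by an endomorphism of order $O(r^{-q-1})$ is compact from $\Hs$ to $L^2$, so $L$ also has index zero and is surjective.
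\end{proof}

\section{Proof of the main theorem}

\begin{thm}\label{thm-main}
Suppose the couplings are admissible, with $c_*$ as in Definition \ref{def-admissible}. Let $(M,g,k,U,a)$ be an acausal, asymptotically flat initial data set such that
\begin{equation}\label{eq-matter}
T(n,u+c_*w)\geq0\qquad\text{for all unit vectors }w\perp u .
\end{equation}
Then $\E$ and $\Pm$ are finite and
\[
\E\geq c_*|\Pm| .
\]
Moreover, $\E=0$ if and only if the data are induced on an entire spacelike graph in Minkowski space, with $u=\partial_t$.
\end{thm}

If $c_*\leq1$, then \eqref{eq-matter} follows from the dominant energy condition for the matter. This is always so when $c_T\leq1$.

\begin{proof}
The redefinition \eqref{eq-redef} takes Minkowski space with constant aether to itself, after a rescaling of time. By Lemma \ref{lem-redef}, we may therefore assume that the couplings are normalised and that $T(n,K)\geq0$ for future null $K$, and prove $\E\geq|\Pm|$.

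Let $\psi_0$ be a spinor supported in the end, with constant components $\psi_\infty$ near infinity with respect to the orthonormal frame $(g^{-1/2})_{ij}\partial_j$. Denote the corresponding constant values of $N$ and $Y$ by $N_\infty$ and $Y_\infty$. Up to terms of order $O(r^{-2q-1})$, the usual computation of Witten's boundary term \cite{PT,Bartnik} gives
\[
4W\cdot\nu=(\partial_jg_{ij}-\partial_ig_{jj})\nu^iN_\infty+2\big(k-(\tr k)g\big)(\nu,Y_\infty).
\]
To the same order we have $b=c_aa$ and $\Pi=P^s$, and so
\[
2V\cdot\nu=2c_a(a\cdot\nu)N_\infty+2P^s(\nu,Y_\infty).
\]
Let $I(\psi)$ denote the integral over $M$ of the right-hand side of \eqref{eq-identity}. The integral $I(\psi_0)$ converges absolutely, because $r^{-q-1}\in L^2$ and $T(n,\cdot)\in L^1$. The vectors $(N_\infty,Y_\infty)$ span $\R^4$, so the divergence theorem shows that the limits \eqref{eq-energy} and \eqref{eq-momentum} exist, and that
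\[
I(\psi_0)=\E N_\infty+\Pm\cdot Y_\infty .
\]

By \eqref{eq-identity}, $I(\psi_0+\chi)=I(\psi_0)$ for compactly supported $\chi$. The coefficients of $\e$ and $T(n,\cdot)$ are $O(r^{-q-2})$, so $I(\psi_0+\chi)$ is continuous in $\chi\in\Hs$, and the equality holds for all such $\chi$. Since $L\psi_0\in L^2$, Proposition \ref{prop-iso} provides a unique $\psi\in\psi_0+\Hs$ with $L\psi=0$. For this spinor $\Q(\hD\psi)=|\hD\psi|^2$, and hence
\begin{equation}\label{eq-defect}
\E N_\infty+\Pm\cdot Y_\infty=\int_M4|\hD\psi|^2+\e(K_\psi)+2T(n,K_\psi)\,dV .
\end{equation}
All three terms are non-negative. As $Y_\infty/N_\infty$ is an arbitrary unit vector, $\E\geq|\Pm|$.

Suppose $\E=0$. Then $\Pm=0$, so for every $\psi_\infty$ we have $\hD\psi=0$ and $\e(K_\psi)=0$. By Lemma \ref{lem-kernel}, these spinors take every value at every point. Proposition \ref{prop-density} then gives $Du=0$ along $M$, and so $\hD=\D$. By \eqref{eq-DK} the vector fields $K_\psi$ are $D$-parallel along $M$, and they span the spacetime tangent space at each point. We can therefore complete $u$ to a parallel orthonormal frame along $M$. Its dual coframe restricts to closed one-forms $\vartheta^0,\dots,\vartheta^3$ on $M$, and
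\[
\sum_{i=1}^3\vartheta^i\otimes\vartheta^i=g+U\otimes U
\]
is a complete flat metric with cubic volume growth. It is thus the Euclidean metric on $\R^3$. Integrating the $\vartheta^\alpha$ embeds $M$ as an entire graph in Minkowski space. The frame identifies $D$ with the flat connection and $u$ with $\partial_t$, so the induced data are the given ones.

Conversely, on such a graph $Du=0$, $T(n,\cdot)=0$ and $\hD=\D$, and there is a two-dimensional space of $\D$-parallel spinors. These are bounded and their components have derivatives of order $O(r^{-q-1})$, so they are of the form $\psi_0+\chi$ with $\chi\in\Hs$. Then \eqref{eq-defect} gives $\E=0$.
\end{proof}

\section{Positive energy theorem for manifolds with boundary}\label{sec-boundary}

Now let $M$ have a compact boundary. Let $\nu$ be the unit normal of $\partial M$ pointing into $M$, and let $H=\dv_{\partial M}\nu$. The appropriate trapping condition is
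\begin{equation}\label{eq-trapped}
H+\tr_{\partial M}k+S(\nu,n,n+\nu)\leq0\qquad\text{on }\partial M,
\end{equation}
where all quantities are computed after the redefinition of Lemma \ref{lem-redef}. If $Du=0$ along $\partial M$, this says that $\partial M$ is weakly outer trapped for $\g'$. If $u=n$ and $k=0$, it is the condition $H\leq X\cdot\nu$ of \cite{McC}.

\begin{thm}\label{thm-boundary}
Assume the hypotheses of Theorem \ref{thm-main}, except that $M$ has a non-empty compact boundary satisfying \eqref{eq-trapped}. Then $\E\geq c_*|\Pm|$ and $\E>0$.
\end{thm}

\begin{proof}
We again pass to normalised couplings. Following \cite{GHHP}, we impose $\tau(\nu)\psi=\psi$ on $\partial M$, and we let $\Hs_+\subset\Hs$ be the subspace defined by this condition. On $\partial M$ we then have $K_\psi=|\psi|^2(n+\nu)$. Differentiating the boundary condition along an orthonormal frame $e_l$ of $\partial M$ gives
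\[
\tau(\nu)\tau_l\nabla_l\psi=-\tau_l\nabla_l\psi+H\psi .
\]
Pairing with $\psi$ shows that $\langle\psi,\tau(\nu)\tau_l\nabla_l\psi\rangle=\frac12H|\psi|^2$. Consequently
\[
(4W-2V)\cdot\nu=-2\left(H+\tr_{\partial M}k+S(\nu,n,n+\nu)\right)|\psi|^2\geq0 .
\]
The integral of this over $\partial M$ is continuous in $\psi$ by the trace theorem, and it is now added to $I(\psi)$. The proof that $L:\Hs_+\to L^2$ is injective is otherwise unchanged.

The boundary condition is elliptic \cite{BC}, so $\tau_i\nabla_i:\Hs_+\to L^2$ is Fredholm. Its cokernel consists of the square integrable harmonic spinors with $\tau(\nu)\chi=-\chi$. The quaternionic structure of the spinor bundle is parallel and anticommutes with each $\tau_i$, so it maps the cokernel bijectively onto the kernel. Hence the index is zero, and $L$ is again an isomorphism. We arrive at \eqref{eq-defect} with an additional non-negative boundary term, which proves the inequality.

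If $\E=0$, the solutions $\psi$ form a two-dimensional space of $\hD$-parallel spinors. At a boundary point they all lie in a one-dimensional eigenspace of $\tau(\nu)$, contradicting Lemma \ref{lem-kernel}.
\end{proof}

\section{Initial data with negative energy}

We first produce negative energy for an aether on Minkowski space, where related instabilities were observed in \cite{CDGT}, and then solve the constraints by perturbation. Fix $c_S,c_V>0$. For small $\varepsilon>0$, equation \eqref{eq-speeds} determines couplings with these speeds and with $c_T=1$ and $c_a=\varepsilon$. They depend smoothly on $\varepsilon$, and
\[
c_\sigma=0,\qquad c_\omega=2c_V^2\varepsilon,\qquad c_\theta=3c_S^2\varepsilon+O(\varepsilon^2).
\]

\begin{thm}\label{thm-negative}
For these couplings and all sufficiently small $\varepsilon$, the following hold.
\begin{enumerate}
\item[(i)] If $\min(c_S,c_V)<1$, there is an acausal, asymptotically flat vacuum initial data set on $\R^3$ with $\E<0$.
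\item[(ii)] If $1/\max(c_S,c_V)<v_0<1$, there is an asymptotically flat vacuum initial data set on $\R^3$ with tilt everywhere less than $v_0$ and $\E<0$.
\end{enumerate}
\end{thm}

Let $t_0$ denote the tensor $t$ for the couplings $(c_a,c_\theta,c_\sigma,c_\omega)=(1,3c_S^2,0,2c_V^2)$.

\begin{lem}\label{lem-flat}
In Minkowski space there are a spacelike graph $M_0$ of a compactly supported function, and an aether along $M_0$ with $U$ and $a$ compactly supported, such that
\[
\int_{M_0}t_0(n,\partial_t)\,dV<0 .
\]
In case \textup{(i)} the data can be taken acausal, and in case \textup{(ii)} the tilt can be taken less than $v_0$.
\end{lem}

\begin{proof}
In case (i), let $c=\min(c_S,c_V)$ and choose $\beta\in(c,1)$. In case (ii), let $c=\max(c_S,c_V)$ and choose $\beta\in(1/c,v_0)$. Take $M_0$ to have slope at most $\beta$ and to contain an open piece $O$ of a hyperplane of slope $\beta$. Put $u_0=n$ in case (i) and $u_0=\partial_t$ in case (ii). On $O$ there is a constant orthonormal frame $u_0,e_1,e_2,e_3$ such that $n=\gamma(u_0+ve_1)$ and $\partial_t$ is a positive multiple of $K=u_0+we_1$. Here $(v,w)=(0,\beta)$ in case (i) and $(v,w)=(\beta,0)$ in case (ii). In both cases
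\[
(c-w)(1-vc)<0 .
\]

Let $e=e_1$ if $c=c_S$, and $e=e_2$ otherwise. Let $x$ be a Euclidean coordinate on $O$ in the direction $f=\gamma(vu_0+e_1)$, and fix a non-zero $\chi\in C_c^\infty(O)$. For large $\lambda$, set
\[
z=\lambda^{-1}\chi\sin(\lambda^2x),\qquad m=\frac{\lambda\chi\cos(\lambda^2x)}{\gamma(1-vc)} .
\]
Define $u=\sqrt{1+z^2}\,u_0+ze$ along $M_0$, and let $a$ be the projection of $-cm\,e$ orthogonal to $u$. On $O$ we have $D_fu=\gamma(1-vc)m\,e+O(1)$ and $D_{e_2}u,D_{e_3}u=O(1)$. Hence
\[
a=-cm\,e+O(1),\qquad h=m\,e_1\otimes e+O(1).
\]
For the couplings of $t_0$ this gives $P(e_1,\cdot)=c^2m\,e+O(1)$ and $\Lag=O(\lambda)$. It follows that $p=-c(1-vc)m\,e+O(1)$, while $D_Ku=(w-c)m\,e+O(1)$. Therefore
\[
t_0(n,K)=\gamma c\,(c-w)(1-vc)\,m^2+O(\lambda)
\]
on $O$. Outside $O$, the integrand is compactly supported and independent of $\lambda$. The integral thus tends to $-\infty$ as $\lambda\to\infty$, while $u\to u_0$ uniformly. Any sufficiently large $\lambda$ will do.
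\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-negative}]
Let $(g_0,k_0,U,a)$ be the data of Lemma \ref{lem-flat}. We keep the one-forms $U$ and $a$ fixed and solve for $(g,k)$. By \eqref{eq-constraint}, the vacuum constraints have the form
\begin{equation}\label{eq-pert}
\Psi(g,k)=\varepsilon F_\varepsilon(g,k),
\end{equation}
where $\Psi=G(n,\cdot)$ is the constraint operator of general relativity and $\Psi(g_0,k_0)=0$. Fix $q\in(\frac12,1)$. For $(g-g_0,k-k_0)$ near zero in $W^{2,4}_{-q}\times W^{1,4}_{-q-1}$, both $\Psi$ and $F_\varepsilon$ are smooth maps into $L^4_{-q-2}$, and $F_\varepsilon$ is smooth in $\varepsilon$ up to $\varepsilon=0$. The linearisation $\Psi'$ at $(g_0,k_0)$ is surjective between these spaces, by a result of Corvino and Schoen \cite{CS}.

As in \cite{CS}, we look for solutions of the form
\[
g=(1+\varphi)g_0+g_1,\qquad k=k_0+\mathbb L\xi+k_1,
\]
where $\mathbb L$ is the conformal Killing operator of $g_0$. In $(\varphi,\xi)\in W^{2,4}_{-q}$, the linearisation is $(-\Delta\varphi,\dv\mathbb L\xi)$ plus compactly supported terms of lower order, and so it is elliptic and Fredholm. We let $(g_1,k_1)$ range over a finite-dimensional space of smooth compactly supported pairs whose image under $\Psi'$ fills out the cokernel. The implicit function theorem then gives solutions $(g_\varepsilon,k_\varepsilon)$ of \eqref{eq-pert} at distance $O(\varepsilon)$ from $(g_0,k_0)$.

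For small $\varepsilon$, \eqref{eq-pert} is a quasilinear elliptic system for $(\varphi,\xi)$. So the solutions are smooth, and Schauder estimates on annuli give the decay in Definition \ref{def-AF}. The tilt changes by $O(\varepsilon)$, so the conditions on it are preserved. Outside a fixed compact set we have $U=a=0$ and $\tr k_\varepsilon=0$. Since $c_\sigma=0$, both $J$ and $F_\varepsilon(g_\varepsilon,k_\varepsilon)$ vanish there.

It remains to compute the energy. The lapse and shift of the Killing field $K=\partial_t$ along $M_0$ lie in the kernel of the formal adjoint of $\Psi'$ \cite{Moncrief}, and they equal $(1,0)$ near infinity. Integrating by parts gives
\[
\E=2\int_{M_0}\Psi'(g_\varepsilon-g_0,k_\varepsilon-k_0)\cdot K\,dV .
\]
The quadratic remainder in the expansion of $\Psi$ is $O(\varepsilon^2)$ in $L^1$, because $2q+2>3$. Using \eqref{eq-pert}, and then \eqref{eq-constraint} with $DK=0$ and $V$ compactly supported, we obtain
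\[
\E=2\varepsilon\int_{M_0}F_0(g_0,k_0)\cdot K\,dV+O(\varepsilon^2)=2\varepsilon\int_{M_0}t_0(n,\partial_t)\,dV+O(\varepsilon^2).
\]
This is negative for small $\varepsilon$.
\end{proof}

\end{document}
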